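# Labor markets: a strongly polynomial algorithm and a sharp threshold for nonlinear preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Kroer, Mehta, Nan and Yang introduced a labor market that couples a goods Fisher market with a chores Fisher market. For linear preferences they compute an equilibrium in weakly polynomial time, and in strongly polynomial time when all budgets and earning requirements are equal. We give a strongly polynomial algorithm for every linear market. We then treat nonlinear homogeneous preferences. If users have gross-substitutes utilities, an ε-equilibrium can be computed in time polynomial in log(1/ε), for arbitrary convex worker disutilities. For arbitrary concave users we give an FPTAS. The restriction on users is sharp within the CES family: a single user with any fixed elasticity of substitution below 1 makes high-precision computation CLS-hard.

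## 1. Model and results

### The model

There are $n$ users, $m$ workers and $k$ divisible tasks. User $i$ has a utility $u_i$ and a rational budget $B_i>0$. Worker $j$ has a disutility $d_j$ and a rational earning requirement $E_j>0$. The totals agree: $\sum_iB_i=\sum_jE_j$.

At prices $p>0$, user $i$ maximizes $u_i(x)$ subject to $p\cdot x\le B_i$, and worker $j$ minimizes $d_j(y)$ subject to $p\cdot y\ge E_j$. Bundles are nonnegative. A triple $(p,x,y)$ with $p>0$ is an **ε-equilibrium** if:

1. $\sum_i x_i=\sum_j y_j$;
2. $p\cdot x_i=B_i$ and $p\cdot y_j=E_j$ for all $i,j$;
3. each $u_i(x_i)$ is at least $1-\varepsilon$ times the user's optimum, and each $d_j(y_j)$ is at most $1+\varepsilon$ times the worker's optimum.

Only optimality is relaxed. A 0-equilibrium is a **competitive equilibrium (CE)**.

Write $\mathbf 1$ for the all-ones vector, $\mathbf 1_\ell$ for the $\ell$-th unit vector, and $\Delta$ for the probability simplex in $\mathbb R^k$. The product $\circ$, quotients, exponentials and logarithms of vectors are coordinatewise. The norm $\|\cdot\|$ is Euclidean.

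The market is **linear** if $u_i(x)=\sum_\ell v_{i\ell}x_\ell$ and $d_j(y)=\sum_\ell c_{j\ell}y_\ell$ with rational coefficients. As in [1], we assume that $c>0$ and that $v\ge0$ has no zero row or column.

The market is **homogeneous** if all $u_i,d_j:\mathbb R^k_+\to\mathbb R_+$ are continuous, nondecreasing and homogeneous of degree one, with $u_i$ concave and $d_j$ convex. We are given an integer $U\ge2$ such that

$$1/U\le u_i(\mathbf 1)\le U,\qquad 1/U\le d_j(\mathbf 1_\ell)\le U .$$

No smoothness or separability is assumed. Define

$$V_i(p)=\max\{u_i(x):p\cdot x=1\},\qquad C_j(p)=\min\{d_j(y):p\cdot y=1\}.$$

We assume that these single-agent values can be computed to relative error $\tau$ in time polynomial in the input length and $\log(1/\tau)$. This holds for CES, Leontief and polyhedral preferences, for example. The *size* of the market is its description length plus $n+m+k+\log U$.

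### Previous results

The model and the best known algorithms for it are due to Chaudhury, Kroer, Mehta, Nan and Yang [1].

- For linear markets with integral budgets and requirements, their Walrasian algorithm takes $O(k^7\log(k\sum_iB_i))$ iterations, each with $O(n+m)$ phases. They obtain a strongly polynomial bound when all $B_i$ and $E_j$ are equal.
- They formulate linear markets as minimum-cost flow with irrational costs. Rounding these costs gives a second weakly polynomial algorithm.
- For nonlinear markets they prove existence and, in the smooth homogeneous case, a characterization by KKT points of a nonconvex program. They give no algorithm for these markets.

Chores Fisher markets correspond to the case of a single Leontief user. They admit approximation algorithms polynomial in $1/\varepsilon$ [2, 3]. Computing an exact CE of a linear chores market was recently shown to be CLS-complete [4, 5].

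### New results

**Theorem 1.** Let $N=n+m+k$ and $M=(n+m)k$. An exact CE of any linear labor market can be computed with
$$O\big(N\log N\,(M+N\log N)\big)=O(N^3\log N)$$
arithmetic operations and comparisons, on rationals of polynomial length. In particular, the problem is solvable in strongly polynomial time.

Call a homogeneous user **elastic** if $q\mapsto\log V_i(e^q)$ is convex. Every homogeneous gross-substitutes user is elastic (Lemma 6). This includes linear and Cobb–Douglas users, and all CES users with elasticity of substitution $\sigma\ge1$.

**Theorem 2.** In a homogeneous labor market, a rational ε-equilibrium can be computed deterministically

- **(a)** in time $\mathrm{poly}(\text{size},\log(1/\varepsilon))$ if all users are elastic, with no further condition on the workers;
- **(b)** in time $\mathrm{poly}(\text{size},1/\varepsilon)$ in general.

Approximation is unavoidable in (a). Take two linear users, wanting only task 1 and only task 2 respectively. Take two workers with disutilities $\max(y_1,y_2)$ and $\max(2y_1,y_2)$, and let all budgets and requirements be 1. With $z=p_1/p_2$, market clearing reads $\frac z{z+1}+\frac z{z+2}=1$, so $z=\sqrt2$.

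The next two theorems show that elasticity is the right condition.

**Theorem 3.**

- **(a)** If all users of a homogeneous market are elastic, the logarithms of CE price vectors are exactly the minimizers of an explicit convex function.
- **(b)** Every non-elastic homogeneous user is the only user in some market with at most $k$ linear workers whose set of CE prices is convex neither in $p$ nor in $\log p$.

**Theorem 4.** Fix a rational $\sigma\in[0,1)$. Computing an ε-equilibrium, with ε given in binary, is CLS-hard for markets with linear workers and one CES user of elasticity $\sigma$.

So for CES users the threshold for polynomial dependence on $\log(1/\varepsilon)$ is exactly $\sigma=1$, unless all of CLS is solvable in polynomial time. Section 6 extends the algorithms to non-homogeneous piecewise-linear preferences.

## 2. Linear markets: proof of Theorem 1

We use the flow formulation of [1]. Its costs are logarithms of rationals, but they never need to be evaluated. Orlin's algorithm can be run exactly on the rationals themselves, with products in place of sums, provided the node potentials stay short.

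**Orlin's algorithm** ([6]; see also [7, §10.7]). Consider a strongly connected digraph with $N$ nodes, $M$ uncapacitated arcs, nonnegative real costs, and rational supplies summing to zero. The algorithm finds a minimum-cost flow and has the following form.

- It maintains arc flows $\varphi\ge0$, initially zero.
- It uses the costs only in $O(N\log N)$ shortest-path computations in the residual graph of $\varphi$.
- An arc enters the support of $\varphi$ only through an augmentation along the shortest path just computed.
- All other work consists of $O(MN\log N)$ operations on numbers whose length is polynomial in that of the supply vector.

**The network.** Rescale each agent's coefficients so that $v_{i\ell}\le1\le c_{j\ell}$. This does not change the equilibria. Give user $i$ supply $B_i$, worker $j$ supply $-E_j$, and each task supply 0. Each arc $a$ has a rational *factor* $\gamma_a\ge1$ and cost $\log\gamma_a$. The arcs are:

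- $i\to\ell$ with factor $1/v_{i\ell}$, whenever $v_{i\ell}>0$;
- $\ell\to j$ with factor $c_{j\ell}$.

A feasible flow $\varphi^0$ exists, because every user values some task and every task is joined to every worker.

Let $\Gamma$ be the largest factor. To make the graph strongly connected, add a hub of supply 0, with an arc from every worker and an arc to every user, each of factor $(2\Gamma)^N$. An optimal flow $\varphi$ avoids the hub. Otherwise the cycle decomposition of $\varphi^0-\varphi$ would contain a simple residual cycle that traverses two hub arcs backwards, and this cycle would have negative cost.

**Exact shortest paths.** Give the reverse of arc $a$ the factor $1/\gamma_a$. We maintain positive rationals $\pi$, initially all 1, such that

$$\pi_u\le\gamma_a\pi_w\quad\text{for every residual arc }a=(u,w).\tag{1}$$

To find shortest paths from $s$, run Dijkstra's algorithm on the reduced factors $\gamma_a\pi_w/\pi_u\ge1$, multiplying where it would add. This exactly simulates Dijkstra's algorithm on their logarithms. With Fibonacci heaps it takes $O(M+N\log N)$ operations.

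The potentials telescope along paths, so the resulting tree is a shortest-path tree for the true costs. Let $P_w$ be the product of the original factors along the tree path from $s$ to $w$, and reset $\pi_w:=1/P_w$. Since $P_w\le\gamma_aP_u$ on every residual arc, (1) holds again. It holds with equality on tree arcs, so it survives the augmentation. No other step creates a residual arc.

Each $\pi_w$ is recomputed as a product of at most $N$ numbers $\gamma_a^{\pm1}$. Each Dijkstra label is a product of at most $N$ reduced factors. Hence all these numbers have polynomial length, even if fractions are never reduced. The operation count follows.

**The equilibrium.** At termination put

$$p_\ell=\pi_\ell,\qquad x_{i\ell}=\varphi_{i\ell}/p_\ell,\qquad y_{j\ell}=\varphi_{\ell j}/p_\ell .$$

Flow conservation gives market clearing and exact budgets and earnings. By (1), $v_{i\ell}/p_\ell\le1/\pi_i$ and $c_{j\ell}/p_\ell\ge1/\pi_j$. These are equalities on arcs with positive flow, because such arcs are residual in both directions. So users buy only tasks of maximum utility per unit of money, and workers perform only tasks of minimum disutility per unit of money. This is a CE. ∎

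## 3. The potential in logarithmic prices

In Sections 3 and 4 the market is homogeneous. Scaling all budgets and requirements only scales the allocations, so assume $\sum_iB_i=\sum_jE_j=1$. The index $a$ ranges over all agents. Define

$$F_i(q)=\log V_i(e^q),\qquad F_j(q)=-\log C_j(e^q),\qquad \Phi=\sum_iB_iF_i+\sum_jE_jF_j .$$

For linear markets, minimizing $\Phi$ is the logarithmic LP of [1].

Both $V_i$ and $C_j$ are nonincreasing and homogeneous of degree $-1$. Hence

$$F_i(q+\tau\mathbf 1)=F_i(q)-\tau,\qquad F_j(q+\tau\mathbf 1)=F_j(q)+\tau,\tag{2}$$

and each $F_a$ is 1-Lipschitz in $\|\cdot\|_\infty$.

For $p=e^q$, the sets of optimal spending and earning shares are

$$S_i(q)=\{p\circ x: x\text{ attains }V_i(p)\},\qquad T_j(q)=\{p\circ y:y\text{ attains }C_j(p)\}.$$

They are nonempty compact convex subsets of $\Delta$.

**Lemma 5.** Every $F_j$ is convex, and every $F_i+\frac12\|\cdot\|^2$ is convex. The one-sided directional derivatives are

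$$F_i'(q;h)=\max_{s\in S_i(q)}(-s\cdot h),\qquad F_j'(q;h)=\max_{t\in T_j(q)}t\cdot h .$$

*Proof.* By homogeneity,

$$V_i(e^q)=\max_{x\in\Delta}\frac{u_i(x)}{e^q\cdot x},\qquad \frac1{C_j(e^q)}=\max_{y\in\Delta}\frac{e^q\cdot y}{d_j(y)}.\tag{3}$$

For $x\in\Delta$ let $L_x(q)=\log(e^q\cdot x)$. Its gradient is $s=(e^q\circ x)/(e^q\cdot x)\in\Delta$. Its Hessian $\operatorname{diag}(s)-ss^{\mathsf T}$ lies between $0$ and $I$.

So $F_j$ is a maximum of the convex functions $L_y-\log d_j(y)$. Likewise, $F_i+\frac12\|\cdot\|^2$ is a maximum of the convex functions $\log u_i(x)-L_x+\frac12\|\cdot\|^2$, over $x$ with $u_i(x)>0$.

The fractions in (3) and their gradients in $q$ are jointly continuous, and $\Delta$ is compact. By Danskin's theorem, the directional derivative of each maximum is the largest directional derivative among its maximizers. This gives the formulas. ∎

It follows that $\Phi'(q;\cdot)$ is the support function of the compact convex set

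$$Z(q)=\sum_jE_jT_j(q)-\sum_iB_iS_i(q).$$

This set is the excess supply, measured in money. Therefore

$$e^q\text{ is a CE price vector}\iff 0\in Z(q)\iff\Phi'(q;h)\ge0\text{ for all }h.\tag{4}$$

We use a weak form of the **gross-substitutes** property: if $p\le p'$ and the user has unique optimal bundles $x,x'$ at these prices, then $x'_\ell\ge x_\ell$ whenever $p'_\ell=p_\ell$.

**Lemma 6.** A homogeneous gross-substitutes user is elastic.

The underlying principle, that submodularity together with (2) forces convexity, is known; see [8]. We give a direct proof.

*Proof.* The function $F=F_i$ is Lipschitz, so it is differentiable almost everywhere. Wherever it is differentiable, Lemma 5 gives $S_i(q)=\{-\nabla F(q)\}$, so demand is unique. Fix $\ell\ne\ell'$ and $\tau>0$. Gross substitutability gives

$$\partial_\ell F(q+\tau\mathbf 1_{\ell'})\le\partial_\ell F(q)\quad\text{for almost every }q.$$

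Convolve $F$ with a smooth, compactly supported probability density. The result satisfies this inequality everywhere and still satisfies (2). Its Hessian therefore has nonpositive off-diagonal entries and zero row sums. Such a symmetric matrix is a weighted graph Laplacian, hence positive semidefinite. So $F$ is a uniform limit of convex functions. ∎

### Proof of Theorem 3

**(a)** If all users are elastic, $\Phi$ is convex by Lemma 5. By (4), the CE log-prices are exactly its minimizers.

**(b)** Suppose the user's function $F$ is not convex, and let $S$ denote her share sets. There are $q^0,q^1$ and $s\in S(q^0)$ with

$$F(q^1)+s\cdot q^1<F(q^0)+s\cdot q^0.\tag{5}$$

Indeed, otherwise $F$ would have a supporting affine minorant at every point and would be convex.

Choose $K>1$ such that $\log K$ exceeds every difference between two coordinates of $q^0$, and likewise for $q^1$. Give the user budget 1. For each $\ell$ with $s_\ell>0$, create a linear worker with requirement $s_\ell$, cost 1 for task $\ell$, and cost $K$ for every other task. Then

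$$\Phi(q)=F(q)+\sum_\ell s_\ell\max\{q_\ell,\ \max q-\log K\}.$$

At $q^0$ each worker prefers her own task, so $e^{q^0}$ is a CE price vector. By (5), $\Phi(q^1)<\Phi(q^0)$.

The function $\Phi$ is invariant under adding multiples of $\mathbf 1$. Raising all coordinates below $\max q-\log K$ to that level leaves the sum unchanged and does not increase $F$. So $\Phi$ attains its global minimum at some $q^*\in[-\log K,0]^k$. By (4), $e^{q^*}$ is a CE price vector, and $\Phi(q^*)<\Phi(q^0)$.

Along any $C^1$ path of CE log-prices, $\Phi$ is Lipschitz. By (4), its right derivative is nonnegative and its left derivative is nonpositive. Its derivative thus vanishes almost everywhere, so $\Phi$ is constant along the path. Hence no such path joins $q^0$ to $q^*$. In particular, neither the segment in $q$ nor the segment in $p$ consists of equilibria. ∎

**Remark on dynamics.** With elastic users, $Z=\partial\Phi$. So the tâtonnement $p_\ell\leftarrow p_\ell\exp(\tau_t\cdot\text{excess spending on }\ell)$ is subgradient descent on $\Phi$, with bounded subgradients. Suppose a CE exists and the positive steps satisfy $\sum\tau_t=\infty$ and $\sum\tau_t^2<\infty$. Then the prices converge to CE prices, by the standard convergence theorem for that method [9, §3.2]. This addresses the question about natural dynamics raised in [1].

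## 4. Nonlinear markets: proof of Theorem 2

Approximately minimizing $\Phi$ is not enough. Its infimum need not be attained, and demand can be discontinuous, so nearly optimal prices do not directly give allocations.

We make two modifications. First, a small fraction of the budgets is spread evenly over the tasks. This bounds the price ratios and later absorbs all clearing errors. Second, each agent gets her own copy of the log-prices, tied to the common vector by a quadratic penalty. This is Moreau regularization, and the displacement of each copy reveals that agent's bundle. For part (b) we iterate, as in the proximal point method for weakly convex functions (see, e.g., [10]).

### 4.1 The auxiliary program

Let $0<\varepsilon<1$ be rational. Put

$$\eta=\frac\varepsilon2,\qquad \mu=\frac{\eta^2}{2^{12}k^3U^4},\qquad w_i=(1-\eta)B_i,\qquad w_j=E_j,$$

$$\Psi(q)=\sum_aw_aF_a(q)-\frac\eta k\,\mathbf 1\cdot q .$$

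The function $\Psi$ is 2-Lipschitz in $\|\cdot\|_\infty$. With $P=\max p$, we have

$$V_i(p)\ge\frac1{kUP},\qquad V_i(\mathbf 1)\le U,\qquad \frac1{kUP}\le C_j(p)\le\frac UP.\tag{6}$$

For the first bound, buy a multiple of $\mathbf 1$. The second is monotonicity. The third holds because a bundle that earns 1 has a coordinate of size at least $1/(kP)$. For the fourth, perform only the best-paid task.

By (6), $\Psi\ge-\log(kU^2)$ everywhere and $\Psi(0)\le\log(kU^2)$. Fix an integer $G=O(\log(kU))$ with $G\ge2\log(kU^2)$. Then $\Psi(0)-\inf\Psi\le G$.

For a center $\bar q$ and a weight $\lambda>0$, define a function of $q\in\mathbb R^k$ and one vector $g_a\in\mathbb R^k$ per agent:

$$J(q,g)=\sum_aw_a\Big[F_a(q-\mu g_a)+\frac\mu2\|g_a\|^2\Big]-\frac\eta k\,\mathbf 1\cdot q+\frac\lambda2\|q-\bar q\|^2 .$$

**Lemma 7.** Suppose that all users are elastic, or that $\lambda=4$. Then $J$ is strongly convex with modulus $\kappa=\frac12\min\{\lambda,\ \mu\min_aw_a\}$. Let $(q^*,g^*)$ be its minimizer, and put $z_a=q^*-\mu g_a^*$, $s_i=-g_i^*$ and $t_j=g_j^*$. Then $s_i\in S_i(z_i)$, $t_j\in T_j(z_j)$, and

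$$\sum_jE_jt_j-(1-\eta)\sum_iB_is_i=\frac\eta k\mathbf 1-\lambda(q^*-\bar q),\tag{7}$$

$$\Psi(q^*)+\frac\lambda2\|q^*-\bar q\|^2\le\Psi(\bar q)+\mu.\tag{8}$$

*Proof.* If all users are elastic, every $F_a$ is convex and strong convexity is immediate.

Otherwise $\lambda=4$. Add and subtract $\sum_i\frac{w_i}2\|q-\mu g_i\|^2$. The added terms make the users' terms convex, by Lemma 5. The subtracted quadratic form is at most $\|q\|^2+\mu^2\sum_iw_i\|g_i\|^2$. Since $\mu\le1/4$, the remaining quadratic part of $J$ is at least $\|q\|^2+\frac\mu4\sum_aw_a\|g_a\|^2$. This gives the modulus.

Now use $(q,z)$ as variables, where $z_a=q-\mu g_a$. The bracket in $J$ becomes $F_a(z_a)+\|q-z_a\|^2/(2\mu)$. Optimality in $z_a$ says that $F_a'(z_a;h)\ge g_a^*\cdot h$ for all $h$. By Lemma 5 and separation, $s_i\in S_i(z_i)$ and $t_j\in T_j(z_j)$. Setting the gradient in $q$ to zero gives (7).

Finally, each bracket is at least $F_a(q)-\mu\|g_a\|+\frac\mu2\|g_a\|^2\ge F_a(q)-\mu/2$. Together with $\sum_aw_a\le2$ and $J(q^*,g^*)\le J(\bar q,0)=\Psi(\bar q)$, this gives (8). ∎

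Since $s_i,t_j\in\Delta$, we also have $\|g_a^*\|_\infty\le1$ and $\|z_a-q^*\|_\infty\le\mu$.

### 4.2 Rounding to exact market clearing

**Lemma 8.** In the setting of Lemma 7, suppose that

$$\lambda\|q^*-\bar q\|\le\frac\eta{2k}.\tag{9}$$

Then $\max q^*-\min q^*\le\log R$, where $R=4kU^2/\eta$. Moreover, any rational $(\hat q,\hat g)$ within distance $\mu$ of $(q^*,g^*)$ yields a rational ε-equilibrium. The time needed is polynomial in the size of the market, the length of $(\hat q,\hat g)$, $\|\hat q\|_\infty$ and $\log(1/\varepsilon)$.

*Proof.* Write $p^a=e^{z_a}$. By (9), every coordinate of the left side of (7) is at least $\eta/(2k)$.

*Price ratios.* For each task $\ell$, some worker $j$ has $t_{j\ell}\ge\eta/(2k)$. By monotonicity and (6),

$$\frac{t_{j\ell}}{Up^j_\ell}\le d_j(t_j/p^j)=C_j(p^j)\le\frac U{\max p^j}.$$

So $\max p^j/p^j_\ell\le2kU^2/\eta$. Passing from $z_j$ to $q^*$ loses a factor of at most $e^{2\mu}\le2$. This proves the first claim.

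*Construction.* Choose a rational $p$ with $\|\log p-\hat q\|_\infty\le\mu$. Then $\|\log p-z_a\|_\infty\le3\mu$ for all $a$, and $\max p/\min p\le e^{4\mu}R\le2R$.

Let $\hat s_i$ and $\hat t_j$ be the Euclidean projections of $-\hat g_i$ and $\hat g_j$ onto $\Delta$. They are rational and lie within $\mu$ of $s_i$ and $t_j$. Put

$$\omega=\sum_jE_j\hat t_j-(1-\eta)\sum_iB_i\hat s_i .$$

Then $\mathbf 1\cdot\omega=\eta$ and $\omega_\ell\ge\eta/(2k)-2\mu\ge\mu$ for every $\ell$. Define

$$x_i=B_i\,\frac{(1-\eta)\hat s_i+\omega}{p},\qquad y_j=E_j\,\frac{\hat t_j}{p}.$$

These bundles are nonnegative and meet the budgets and requirements exactly. They clear the market by the definition of $\omega$ and because $\sum_iB_i=1$.

*Users.* Since $(1-\eta)\hat s_i+\omega\ge(1-\eta)s_i$,

$$\frac{u_i(x_i)}{B_i}\ge(1-\eta)e^{-3\mu}V_i(p^i)\ge(1-\eta)e^{-6\mu}V_i(p)\ge(1-\varepsilon)V_i(p).$$

*Workers.* The function $d_j$ is monotone and subadditive, and $\hat t_j\le t_j+\mu\mathbf 1$. Using the lower bound on $C_j$ in (6),

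$$\frac{d_j(y_j)}{E_j}\le d_j(t_j/p)+\frac{\mu kU}{\min p}\le\big(e^{6\mu}+2\mu k^2U^2R\big)\,C_j(p).$$

The last factor equals $e^{6\mu}+\eta/512$, which is at most $1+\varepsilon$. ∎

### 4.3 The algorithms

We use the ellipsoid method in the following form [11, §4.3]. Suppose a convex Lipschitz function on a rational box can be evaluated to any precision. Then it can be minimized to additive error $\tau$ in oracle time polynomial in the encoding length of the box, the logarithm of the Lipschitz constant, and $\log(1/\tau)$.

Apply this to $J$ on a box that contains $(q^*,g^*)$, with $\tau=\kappa\mu^2/8$. By strong convexity, the output is within $\mu/2$ of the minimizer. Rounding it to a fixed grid gives a point $(\hat q,\hat g)$ within distance $\mu$.

Each $F_a$ is 1-Lipschitz, so it can be evaluated at $z$ from a rational approximation of $e^z$. The time for this is polynomial in the size, the number of bits of precision, and $\|z\|_\infty$. It remains to achieve (9) within a small box.

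**Proof of (a).** Take $\bar q=0$ and $\lambda=\eta^2/(8k^2(G+1))$. By (8), $\frac\lambda2\|q^*\|^2\le G+1$. Hence

$$\lambda\|q^*\|\le\sqrt{2\lambda(G+1)}=\frac\eta{2k},$$

which is (9). Summing the coordinates of (7) gives $\mathbf 1\cdot q^*=0$. By Lemma 8, $\|q^*\|_\infty\le\log R$.

So the minimizer lies in a known box of radius $O(\log(kU/\varepsilon))$ around the origin. One minimization followed by Lemma 8 proves (a).

**Proof of (b).** Take $\lambda=4$ and $\delta=\eta/(32k)$, so that $4\mu\le\delta^2\le\delta$. By (7), $\|q^*-\bar q\|_\infty\le1$ for every center $\bar q$, which supplies the box. Start at $\bar q=0$ and repeat:

1. Compute $(\hat q,\hat g)$ for the current center.
2. If $\|\hat q-\bar q\|\le2\delta$, stop. Otherwise set $\bar q:=\hat q$.

When the algorithm stops, $\lambda\|q^*-\bar q\|\le12\delta\le\eta/(2k)$, so Lemma 8 applies. When it does not stop, $\|q^*-\bar q\|\ge\delta$, and (8) gives

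$$\Psi(\hat q)\le\Psi(q^*)+2\mu\le\Psi(\bar q)+3\mu-2\delta^2\le\Psi(\bar q)-\delta^2 .$$

So there are at most $1+G/\delta^2=O(k^2\varepsilon^{-2}\log(kU))$ rounds. Each round moves the center by at most 2 in every coordinate. All numbers involved therefore have $\mathrm{poly}(\text{size},1/\varepsilon)$ bits. ∎

## 5. Hardness below unit elasticity: proof of Theorem 4

A *linear chores market* has $m$ agents, $k$ chores in unit supply, integer disutilities $D_{j\ell}\in[1,W]$, and positive rational requirements $E_j$ summing to 1. An equilibrium consists of prices $r>0$ and earnings $e\ge0$ such that

$$\sum_\ell e_{j\ell}=E_j,\qquad\sum_je_{j\ell}=r_\ell,\qquad e_{j\ell}>0\ \Rightarrow\ \frac{D_{j\ell}}{r_\ell}\le\frac{D_{j\ell'}}{r_{\ell'}}\ \text{ for all }\ell'.\tag{10}$$

Finding an exact equilibrium is CLS-hard ([4]; [5, Theorem 1]). The idea of our reduction is that the spending shares of a CES user with $\sigma<1$ act as the prices of a chores market.

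**The reduction.** Let $\theta=1-\sigma\in(0,1]$ and $\rho=-\theta/\sigma$. The single user has budget 1 and utility

$$u(x)=\Big(\frac1k\sum_\ell x_\ell^\rho\Big)^{1/\rho}.$$

For $\sigma=0$, this and the power mean below are read as minima. Her optimal spending shares at prices $p$ are

$$r_\ell=\frac{p_\ell^\theta}{\sum_{\ell'}p_{\ell'}^\theta}.$$

Worker $j$ has requirement $E_j$ and rational linear costs satisfying

$$D_{j\ell}^{1/\theta}\le c_{j\ell}\le(1+\varepsilon)D_{j\ell}^{1/\theta}.$$

Thus $1\le c_{j\ell}\le K:=2W^{1/\theta}$. We require $\varepsilon<1/(4Kk^{1/\theta})$ and impose one more bound in Step 4.

Let $(p,x,y)$ be a rational ε-equilibrium, rescaled so that $\max p=1$. Put $e_{j\ell}=p_\ell y_{j\ell}$ and $b=p\circ x$, so that $b_\ell=\sum_je_{j\ell}$. Write $C_j=\min_\ell c_{j\ell}/p_\ell\le K$. Approximate optimality of worker $j$ says

$$\sum_\ell y_{j\ell}(c_{j\ell}-C_jp_\ell)\le\varepsilon E_jC_j,\tag{11}$$

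and every term on the left is nonnegative.

**Step 1: no price is tiny.** The user can afford $\mathbf 1/k$, so $u(x)\ge1/(2k)$. Also $u(x)\le k^{\sigma/\theta}\min_\ell x_\ell$. Hence $x_\ell\ge1/(2k^{1/\theta})$ for all $\ell$.

If $p_\ell<1/(2K)$, then $c_{j\ell}-C_jp_\ell\ge1/2$ for all $j$. By (11), $x_\ell=\sum_jy_{j\ell}\le2\varepsilon K$, which contradicts the choice of ε. So $p_\ell\ge1/(2K)$, and therefore $r_\ell\ge1/(4kW)$.

**Step 2: spending is close to $r$.** For $\sigma>0$, the vector $p^{-\rho}$ is proportional to $r^{1-\rho}$. This gives the equality below, which for $\sigma=0$ holds directly. The last inequality is the power-mean inequality.

$$1-\varepsilon\le\frac{u(b/p)}{u(r/p)}=\Big(\sum_\ell r_\ell(b_\ell/r_\ell)^\rho\Big)^{1/\rho}\le\prod_\ell(b_\ell/r_\ell)^{r_\ell}.$$

So $\mathrm{KL}(r\|b)\le-\log(1-\varepsilon)\le2\varepsilon$. Pinsker's inequality gives $\|b-r\|_1\le2\sqrt\varepsilon$.

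**Step 3: large earnings come from nearly optimal chores.** Let $A=\{(j,\ell):e_{j\ell}>\sqrt\varepsilon\}$. For $(j,\ell)\in A$, (11) gives

$$c_{j\ell}/p_\ell\le(1+\sqrt\varepsilon)\,c_{j\ell'}/p_{\ell'}\quad\text{for all }\ell'.$$

Substitute the bounds on $c$ and raise to the power $\theta\le1$. This gives $D_{j\ell}/r_\ell\le(1+3\sqrt\varepsilon)D_{j\ell'}/r_{\ell'}$, and hence

$$D_{j\ell}r_{\ell'}-D_{j\ell'}r_\ell\le3W\sqrt\varepsilon .$$

**Step 4: recovering an exact equilibrium.** We use the standard LP gap argument. Minimize $\xi$ over nonnegative $(r',e',\xi)$ subject to

$$\sum_\ell e'_{j\ell}=E_j,\qquad\Big|\sum_je'_{j\ell}-r'_\ell\Big|\le\xi,\qquad r'_\ell\ge\frac1{4kW},$$

$$e'_{j\ell}\le\xi\quad\text{for }(j,\ell)\notin A,\qquad D_{j\ell}r'_{\ell'}-D_{j\ell'}r'_\ell\le\xi\quad\text{for }(j,\ell)\in A\text{ and all }\ell'.$$

By Steps 1–3, the optimum is at most $3W\sqrt\varepsilon$.

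The coefficients of this LP come only from the chores instance. By Cramer's rule, its optimum is either 0 or at least $2^{-L}$, where $L$ is an explicit polynomial in the length of that instance. The bound $L$ does not depend on $A$ or ε.

Choose ε so that also $3W\sqrt\varepsilon<2^{-L}$. Then the optimum is 0, and every optimal solution satisfies (10). Since $\theta$ is a fixed rational, ε and the costs $c_{j\ell}$ have polynomial length and can be computed in polynomial time. This completes the reduction. ∎

## 6. Piecewise-linear preferences

Suppose now that the utilities are concave, the disutilities are convex, and all are nondecreasing, piecewise linear and zero at the origin. Each is given by its rational affine pieces, or by its segments if it is separable. They need not be homogeneous.

Keeping only the pieces active at the origin gives homogeneous functions $u_i^0\ge u_i$ and $d_j^0\le d_j$. They agree with the originals on a cube $[0,\tau]^k$, where $\tau>0$ can be read off the data. Assume that this *tangent market* satisfies the positivity conditions of Section 1.

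**Corollary 9.** For such markets:

- if all preferences are separable, an exact CE can be computed in strongly polynomial time;
- if the utilities are separable, an ε-equilibrium can be computed in time $\mathrm{poly}(\text{size},\log(1/\varepsilon))$;
- in general, an ε-equilibrium can be computed in time $\mathrm{poly}(\text{size},1/\varepsilon)$.

*Proof.* Separable preferences have linear tangent functions. So Theorem 1, 2(a) or 2(b), respectively, gives an ε-equilibrium $(p,x,y)$ of the tangent market, with $\varepsilon=0$ in the first case.

Let $T$ be the largest entry of $(x,y)$ divided by $\tau$. By homogeneity, $(Tp,x/T,y/T)$ is also an ε-equilibrium of the tangent market. Its bundles lie in the cube, so their true values equal their tangent values. A user's true optimum is at most her tangent optimum, and a worker's true optimum is at least hers. So this is an ε-equilibrium of the original market. ∎

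The corollary uses the fact that the model of [1] leaves the price level free. We make no claim for non-homogeneous markets in which the price level is prescribed.
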